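# Optimal local-to-global bounds for the sequential sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alev and Parzanchevski bound the second singular value of the sequential sweep on a partite complex by a product of local terms. We show that, for $\vec\varepsilon$-product distributions, their product is the determinant of an explicit matrix, and that the determinant can be replaced by the largest eigenvalue. The new bound is attained for every value of its parameters, and it can be exponentially stronger. We also strengthen the block form of their theorem and find the best possible bound in terms of codimension-two links. For Ramanujan complexes over $\mathbb Q_p$ we obtain $\sigma_2=p^{-1/2}+O(1/p)$, uniformly in the dimension. Finally, we prove entropy contraction for Ising models of unbounded degree, including the high-temperature Sherrington–Kirkpatrick model.

## 1. Setting and previous results

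Let $X=(X_1,\dots,X_n)\sim\pi$, $n\ge2$, be a random facet of a finite weighted $n$-partite complex. For $S\subseteq[n]$, let $E_S$ be conditional expectation given the coordinates outside $S$. It is an orthogonal projection in $L^2(\pi)$. The *sequential sweep* is $P=E_1\cdots E_n$; other orders follow by relabelling. Put
$$\sigma=\sigma_2(P)=\|P-E_{[n]}\|,\qquad K=\frac{\sigma^2}{1-\sigma^2}.$$

For disjoint $I,J\subseteq S$ let
$$\rho_S(I,J)=\|(E_{S\setminus I}-E_S)(E_{S\setminus J}-E_S)\|.$$
This is the maximal correlation between $X_I$ and $X_J$, maximized over pinnings of the coordinates outside $S$. In the notation of [AP], $\varepsilon^{I\to J}=\rho_{I\cup J}(I,J)$. The law $\pi$ is *$\vec\varepsilon$-product* if $\rho_S(i,j)\le\varepsilon_{n-|S|}$ for all $S$ and distinct $i,j\in S$. We take all $\varepsilon_k<1$.

**The main theorem of [AP]** rests on a projection inequality from [SSW]. It has two parts:
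$$\frac1{1-\sigma^2}\le\prod_{j=2}^n\frac1{1-(\varepsilon^{[j-1]\to j})^2},\tag{AP1}$$
$$\frac1{1-\sigma^2}\le\prod_{i<j}\frac1{1-\varepsilon_{n-1-(j-i)}^2}\quad\text{if $\pi$ is $\vec\varepsilon$-product.}\tag{AP2}$$
(The indices in (AP2) are those given by their proof. Their displayed statement numbers the $\varepsilon_k$ in reverse.) They deduce $\sigma\le n\eta/\sqrt2$ under $\eta$-spectral independence, and $\sigma^2\le(n-1)/p+O(n^2/p^2)$ for Ramanujan complexes.

The other general spectral bounds that we know go through the Glauber dynamics. Write its spectral gap as $1/(Cn)$.

* Gaitonde and Mossel [GM] prove $K=O(Cn^2)$.
* If each $E_i$ commutes with all but $\Delta$ of the others, then $K\le C\Delta^2$. This is the detectability lemma [AAV]; see also Blanca and Rafid [BR]. Zhu, Li and Chen [ZLC] refine it using pairwise angles, obtaining in particular $K\le C\Delta^2\max_{i\ne j}(\varepsilon^{i\to j})^2$.
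* Let $\lambda$ be the top eigenvalue of the matrix $(\varepsilon^{i\to j})$ of Leake and Oveis Gharan [LO]. For connected complexes with $\lambda<1$, Chen and Liu [CL], and independently Guo and Zhang, prove $C\le1/(1-\lambda)$; this also follows from Kassabov [Ka]. Leake and Li [LL] give sharp extensions to block dynamics.

For entropy, [BR] show that approximate tensorization implies mixing in $O(\log n)$ sweeps, assuming bounded degree, bounded marginals and connected links.

## 2. New results

### Replacing the determinant by an eigenvalue

Given $c_{ij}\in(-1,1)$ for $i<j$, define row vectors in $\mathbb R^n$ by $u_{ii}=0$, $v_{ii}=e_i$ and
$$u_{ij}=\frac{u_{i,j-1}+c_{ij}v_{i+1,j}}{\sqrt{1-c_{ij}^2}},\qquad v_{ij}=\frac{v_{i+1,j}+c_{ij}u_{i,j-1}}{\sqrt{1-c_{ij}^2}}.\tag{1}$$
Let $T=T(c)$ be the matrix with rows $u_{1n},\dots,u_{nn}$. Recursion (1) is the classical Schur–Levinson recursion for positive definite matrices [Co].

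**Theorem 1.** Suppose $\rho_{[i,j]}(i,j)\le c_{ij}<1$ for all $i<j$.

**(a)** We have
$$\frac1{1-\sigma^2}\le\lambda_{\max}(\mathrm{Id}+T^{\top}T).$$

**(b)** We have $\det(\mathrm{Id}+T^\top T)=\prod_{i<j}(1-c_{ij}^2)^{-1}$. If $n\ge3$ and all $c_{i,i+1}>0$, the largest eigenvalue is strictly smaller than this determinant.

**(c)** With $\bar c_\ell=\max_{j-i=\ell}c_{ij}$,
$$\sigma\le\tanh\Big(\sum_{\ell=1}^{n-1}\operatorname{artanh}\bar c_\ell\Big)\le\sum_{\ell=1}^{n-1}\bar c_\ell .$$
In particular, every $\vec\varepsilon$-product distribution satisfies
$$\frac{1-\sigma}{1+\sigma}\ \ge\ \prod_{k=0}^{n-2}\frac{1-\varepsilon_k}{1+\varepsilon_k}.$$

**(d)** Part (a) holds on arbitrary probability spaces, and for every array $c_{ij}\in[0,1)$ some Gaussian law attains equality. Equality also holds for the following finite complexes. Let $\pi_\zeta$ give weight $1$ to $0\in\{0,1\}^n$ and weight $\zeta>0$ to each unit vector. Then $\pi_\zeta$ is $\vec\varepsilon$-product with $\varepsilon_k=\zeta/(1+(n-k-1)\zeta)$, and it attains equality with $c_{ij}=\varepsilon_{n-1-(j-i)}$.

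With $c_{ij}=\varepsilon_{n-1-(j-i)}$, the determinant in (b) is exactly the right side of (AP2). So Theorem 1 improves (AP2), and it needs only one correlation bound per interval.

The gain can be exponential. For $\pi_1$, both (AP1) and (AP2) give $1-\sigma^2\ge(n+1)2^{-n}$. Part (c) gives $1-\sigma\ge 2/(n(n+1))$, which is the right order, and part (a) gives the exact value.

The optimality in (d) refers to the hypothesis of Theorem 1. The full $\vec\varepsilon$-product hypothesis is stronger, and we do not claim optimality under it for every $\vec\varepsilon$.

### Splitting the sweep anywhere

For an interval $I$, let $\sigma_I=\|\prod_{i\in I}E_i-E_I\|$ and $K_I=\sigma_I^2/(1-\sigma_I^2)$. Singletons have $K_I=0$.

**Theorem 2.** Let $I,J$ be consecutive intervals with $K_I\le k_1$, $K_J\le k_2$ and $\varepsilon^{I\to J}\le\rho<1$. Then $K_{I\cup J}$ is at most the larger root of
$$(t-k_1)(t-k_2)=\rho^2t(1+t).\tag{2}$$
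Consequently, suppose $[n]$ is bisected repeatedly and $\varepsilon^{I\to J}\le\rho_\ell<1$ for every split at depth $\ell$. Then
$$\sigma\le\tanh\Big(\sum_{\ell=1}^{\lceil\log_2n\rceil}\operatorname{artanh}\rho_\ell\Big).\tag{3}$$

For $k_2=0$ the larger root satisfies $1+t=(1+k_1)/(1-\rho^2)$. Thus (AP1) is the special case in which one coordinate is split off at a time. If all $\varepsilon^{I\to J}\le\rho$, then (AP1) gives an exponentially small gap, while (3) gives a polynomial one.

Call $\pi$ *two-sided $\eta$-spectrally independent* if, under every pinning and for all functions $w_i(X_i)$,
$$\Big|\operatorname{Var}\sum_iw_i-\sum_i\operatorname{Var}w_i\Big|\le\eta\sum_i\operatorname{Var}w_i .$$
Equivalently, all influence matrices have spectrum in $[-\eta,\eta]$.

**Corollary 3.** In this case $\sigma\le2\eta(1+\ln n)\lceil\log_2n\rceil$.

With only one-sided spectral independence, the order $n\eta$ of [AP] cannot be improved (§4).

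### Codimension-two links

**Theorem 4.** Suppose the support of $\pi$ is connected under single-coordinate changes. Let $A$ be symmetric with zero diagonal, $a_{ij}\ge\varepsilon^{i\to j}$ and $\lambda=\lambda_{\max}(A)<1$. Let $U$ be its strictly upper triangular part. Then
$$\sigma\le\|U+U^2+\dots+U^{n-1}\|\le\lambda .$$
For every such $A$, the middle term is the supremum of $\sigma$ over all finite complexes satisfying the hypothesis.

**Corollary 5.** On an $n$-partite Ramanujan complex over $\mathbb Q_p$, $n\ge3$, swept in the order of the colours,
$$\frac{\sqrt p}{p+1}\le\sigma\le\min\Big\{\frac{2\sqrt p}{p+1},\ \frac1{\sqrt p-1}+\frac3p\Big\}.$$
Hence $\sigma^2=1/p+O(p^{-3/2})$, uniformly in $n$.

### Entropy contraction without bounded degree

Write $\operatorname{Ent}_jf$ for the entropy of $f$ in coordinate $j$, given the others.

**Theorem 6.** Let $\pi(x)\propto\exp(\frac12x^\top\Gamma x+h^\top x)$ on $\{\pm1\}^n$, with $\Gamma$ symmetric. Let $\Lambda$ be the operator norm of its strictly upper triangular part $\Gamma^+$, and put $B=e^{4\Lambda^2}(2\Lambda+4\Lambda^2e^{4\Lambda})^2$.

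If the Glauber gap is at least $1/(Cn)$, then $K\le CB$. If $\operatorname{Ent}f\le C\sum_j\mathbb E\operatorname{Ent}_jf$ for all $f\ge0$, then for every distribution $\mu$,
$$D(\mu P\,\|\,\pi)\le\frac{CB}{1+CB}\,D(\mu\,\|\,\pi).$$
In the Sherrington–Kirkpatrick model, where the $\Gamma_{ij}$ ($i<j$) are independent $N(0,\beta^2/n)$, with probability $1-o(1)$ we have $\Lambda=O(\beta)$ for all $n!$ orders simultaneously.

## 3. The rectangle inequality

Fix $f\in L^2(\pi)$. Put $f_0=f$, $f_k=E_kf_{k-1}$ and $d_k=\|f_{k-1}-f_k\|$. Then $f_n=P^*f$ and $\operatorname{Var}f=\operatorname{Var}f_n+|d|^2$. Hence $K$ is the least constant such that
$$\operatorname{Var}f_n\le K|d|^2\quad\text{for all }f.\tag{4}$$

For $0\le a\le b\le n$ define
$$g(a,b)=E_{(a,b]}f_a,\qquad H(a,b)=\|g(a,b)\|^2 .$$
Since $E_SE_k=E_S$ for $k\in S$, we have $g(a,b)=E_{(a,b]}f_k$ for every $a\le k\le b$. So for $a\le a'\le b'\le b$,
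$$g(a,b)=E_{(a,b]}\,g(a',b'),\qquad\|g(a',b')-g(a,b)\|^2=H(a',b')-H(a,b).\tag{5}$$

**Lemma 7.** Let $a<a'\le b'<b$ and $\rho_{(a,b]}\big((a,a'],(b',b]\big)\le\rho<1$. Put
$$x=\sqrt{H(a',b')-H(a,b')},\qquad y=\sqrt{H(a',b')-H(a',b)}.$$
Then
$$\sqrt{H(a',b)-H(a,b)}\le\frac{x+\rho y}{\sqrt{1-\rho^2}},\qquad\sqrt{H(a,b')-H(a,b)}\le\frac{y+\rho x}{\sqrt{1-\rho^2}}.$$

*Proof.* Let $Q=E_{(a,b']}-E_{(a,b]}$, $R=E_{(a',b]}-E_{(a,b]}$ and $h=g(a',b')-g(a,b)$. Then $Q,R$ are orthogonal projections with $\|QR\|\le\rho$. By (5), $x=\|h-Qh\|$ and $y=\|h-Rh\|$, and the two left sides are $\|Rh\|$ and $\|Qh\|$.

We may assume $\|h\|=1$. Write $x=\sin\varphi_1$, $y=\sin\varphi_2$ and $\rho=\cos\theta$, with angles in $[0,\pi/2]$. If $Qh$ and $Rh$ are nonzero, the angle between them is at least $\theta$. The triangle inequality for angles then gives $\theta\le\varphi_1+\varphi_2$. If one of them is zero, the same holds because the corresponding angle is $\pi/2$. Therefore
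$$x\ge\sin(\theta-\varphi_2)=\sqrt{1-\rho^2}\,\|Rh\|-\rho y .$$
The second inequality is symmetric. ∎

This section does not use finiteness of the state space.

## 4. Proof of Theorem 1

**(a)** For $i\le j$ put
$$\alpha_{ij}=\sqrt{H(i,j)-H(i-1,j)},\qquad\beta_{ij}=\sqrt{H(i-1,j-1)-H(i-1,j)}.$$
Then $\alpha_{ii}=0$ and $\beta_{ii}=d_i$. For $i<j$, apply Lemma 7 to $(a,a',b',b)=(i-1,i,j-1,j)$. Here $x=\alpha_{i,j-1}$ and $y=\beta_{i+1,j}$, so
$$\alpha_{ij}\le\frac{\alpha_{i,j-1}+c_{ij}\beta_{i+1,j}}{\sqrt{1-c_{ij}^2}},\qquad\beta_{ij}\le\frac{\beta_{i+1,j}+c_{ij}\alpha_{i,j-1}}{\sqrt{1-c_{ij}^2}}.$$
The coefficients are nonnegative, so induction on $j-i$ gives $\alpha_{ij}\le u_{ij}d$ and $\beta_{ij}\le v_{ij}d$. Hence
$$\operatorname{Var}f_n=H(n,n)-H(0,n)=\sum_i\alpha_{in}^2\le|Td|^2 .$$
By (4), $K\le\|T\|^2$, which is (a).

**(b)** Recursion (1) gives
$$v_{ij}^\top v_{ij}-v_{i+1,j}^\top v_{i+1,j}=u_{ij}^\top u_{ij}-u_{i,j-1}^\top u_{i,j-1}.$$
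Sum over $i<j$. Both sides telescope, giving $V^\top V-\mathrm{Id}=T^\top T$, where $V$ has rows $v_{11},\dots,v_{1n}$.

By induction, $v_{ij}$ is supported on $[i,j]$ and $u_{ij}$ on $[i+1,j]$. So $V$ is lower triangular, with $V_{jj}=\prod_{i<j}(1-c_{ij}^2)^{-1/2}$. This proves the determinant formula.

Also, $T$ is strictly upper triangular, and $T_{ij}\ge c_{ij}$ because $u_{in}\ge u_{ij}\ge c_{ij}e_j$ entrywise. If all $c_{i,i+1}>0$, then $T$ has rank $n-1$. For $n\ge3$, at least two eigenvalues of $\mathrm{Id}+T^\top T$ then exceed $1$, which gives strictness.

**(c)** Let $\theta_\ell=\operatorname{artanh}\bar c_\ell$. For a unit vector $w\ge0$ put
$$s_\ell^2=\sum_i(u_{i,\min(i+\ell,n)}w)^2,\qquad t_\ell^2=\sum_j(v_{\max(j-\ell,1),j}w)^2 .$$
Then $s_0=0$, $t_0=1$ and $s_{n-1}=|Tw|$. In passing from $\ell-1$ to $\ell$, recursion (1) acts on disjoint pairs of terms and leaves the other terms unchanged. The triangle inequality gives
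$$s_\ell\le s_{\ell-1}\cosh\theta_\ell+t_{\ell-1}\sinh\theta_\ell,\qquad t_\ell\le t_{\ell-1}\cosh\theta_\ell+s_{\ell-1}\sinh\theta_\ell .$$
By the addition formulas, $s_{n-1}\le\sinh\sum_\ell\theta_\ell$. As $T$ is nonnegative, this bounds $\|T\|$. So (a) gives $\sigma\le\tanh\sum_\ell\theta_\ell$. The other two forms follow from subadditivity of $\tanh$ and from $\frac{1-\tanh\theta}{1+\tanh\theta}=e^{-2\theta}$.

**(d)** Suppose $z_1,\dots,z_n$ are linearly independent mean-zero unit vectors such that, on their span $W$,
$$E_if=f-\langle f,z_i\rangle z_i .\tag{6}$$
Let $\phi_{ij}$ be the normalized component of $z_i$ orthogonal to $z_{i+1},\dots,z_j$. Let $\psi_{ij}$ be the normalized component of $z_j$ orthogonal to $z_i,\dots,z_{j-1}$. Put $r_{ij}=-\langle\phi_{i,j-1},\psi_{i+1,j}\rangle$. One Gram–Schmidt step gives
$$\phi_{ij}=\frac{\phi_{i,j-1}+r_{ij}\psi_{i+1,j}}{\sqrt{1-r_{ij}^2}},\qquad\psi_{ij}=\frac{\psi_{i+1,j}+r_{ij}\phi_{i,j-1}}{\sqrt{1-r_{ij}^2}}.\tag{7}$$
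In particular, $\langle\phi_{ij},\psi_{ij}\rangle=r_{ij}$.

Take $f\in W$, and now use signed increments $d_i=\langle z_i,f_{i-1}\rangle$. The linear map $f\mapsto d$ is injective, hence onto $\mathbb R^n$. By (6), $\langle\phi_{ij},f_k\rangle$ is constant for $i\le k\le j$, and $\langle\psi_{ij},f_k\rangle$ is constant for $i-1\le k\le j-1$. For $i=j$ these constants are $0$ and $d_i$. Pairing (7) with $f_i$ shows that they obey recursion (1) with parameters $r$. Since $(\phi_{in})_i$ is an orthonormal basis of $W$, we get $\|f_n\|=|T(r)d|$. Therefore
$$K\ge\|T(r)\|^2 .\tag{8}$$

*Gaussian laws.* Every array $c$ arises as $r$. Indeed, given $z_1,\dots,z_{j-1}$, choose a unit vector $\psi_{1j}$ orthogonal to them, and set
$$\psi_{i+1,j}=\sqrt{1-c_{ij}^2}\,\psi_{ij}-c_{ij}\phi_{i,j-1}\quad(1\le i<j),\qquad z_j=\psi_{jj}.$$
The vectors $\phi_{k,j-1}$ with $i\le k<j$ form an orthonormal basis of $\operatorname{span}(z_i,\dots,z_{j-1})$. So these $\psi_{ij}$ agree with the earlier definition, and $r_{ij}=c_{ij}$.

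Realize the $z_i$ as centred jointly Gaussian variables, and let $X_1,\dots,X_n$ be the dual basis of $W$. Gaussian conditioning acts on $W$ by linear projection, so (6) holds. The residuals $X_i-E_{[i,j]}X_i$ and $X_j-E_{[i,j]}X_j$ are multiples of $\phi_{ij}$ and $\psi_{ij}$, and they are independent of the pinned coordinates. The maximal correlation of a Gaussian pair is the absolute value of its correlation (Gebelein's theorem). Thus $\rho_{[i,j]}(i,j)=c_{ij}$, and (8) gives equality in (a).

*The complexes $\pi_\zeta$.* This is the hard-core model on the complete graph, whose sweep was studied in [RR, GM]. A pinning containing a $1$ determines all coordinates. After $k$ zeros are pinned, two free coordinates are indicators of disjoint events, each of probability $\zeta/(1+(n-k)\zeta)$. Their correlation is $-\varepsilon_k$, so $\pi_\zeta$ is $\vec\varepsilon$-product.

The projection $\mathrm{Id}-E_i$ has rank one. So (6) holds with $z_i$ a positive multiple of $\mathbf 1_0/\pi_\zeta(0)-\mathbf 1_{e_i}/\pi_\zeta(e_i)$. These unit vectors have all inner products equal to $\zeta/(1+\zeta)$. Projecting one vector out of a family with common inner product $t$, and renormalizing, changes $t$ to $t/(1+t)$. Hence
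$$r_{ij}=-\frac{\zeta}{1+(j-i)\zeta}=-c_{ij}.$$
By (1), $T(-c)=-T(c)$. So (8) again gives equality. ∎

**The comparisons in §2.** For $\zeta=1$ we have $\varepsilon_k=1/(n-k)$. When $j$ coordinates are free, $X_j$ has variance $j/(j+1)^2$, and its mean conditional variance given the others is $1/(2(j+1))$. Thus
$$1-(\varepsilon^{[j-1]\to j})^2=\frac{j+1}{2j}=\prod_{m=2}^j(1-m^{-2}).$$
So (AP1) and (AP2) both give $(n+1)2^{-n}$, while the product in (c) is $2/(n(n+1))$.

Identify $0,e_1,\dots,e_n$ with $\mathbb Z/(n+1)$. A sweep moves forward by a distance with a geometric tail. So $f(k)=\cos(2\pi k/(n+1))$ has $\|f\|^2-\|Pf\|^2=O(n^{-2})$, and the true gap is $\Theta(n^{-2})$.

Finally, under each pinning of $\pi_\zeta$ the top influence eigenvalue is at most $\varepsilon_k\le\zeta$. For $\zeta\le1/n$ we have $\sqrt K=\|T\|\ge\frac1n\sum_{i<j}c_{ij}\ge(n-1)\zeta/4$. So Corollary 3 fails under one-sided spectral independence.

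## 5. Proofs of Theorem 2 and Corollary 3

**Theorem 2.** Relabel so that $I=(0,m]$ and $J=(m,b]$. Put $D_1^2=\sum_{k\in I}d_k^2$ and $D_2^2=\sum_{k\in J}d_k^2$. As in (4), the hypotheses give
$$H(m,m)-H(0,m)\le k_1D_1^2,\qquad H(b,b)-H(m,b)\le k_2D_2^2 .$$
The second inequality also gives $H(m,m)-H(m,b)\le(1+k_2)D_2^2$. Apply Lemma 7 to $(0,m,m,b)$ to bound $H(m,b)-H(0,b)$. This yields
$$H(b,b)-H(0,b)\le k_2D_2^2+\frac{\big(\sqrt{k_1}D_1+\rho\sqrt{1+k_2}\,D_2\big)^2}{1-\rho^2}.$$
So $K_{I\cup J}$ is at most the top eigenvalue of the quadratic form in $(D_1,D_2)$ on the right. This form has trace $(k_1+k_2+\rho^2)/(1-\rho^2)$ and determinant $k_1k_2/(1-\rho^2)$. Its characteristic equation is therefore (2).

Now take $k_1=k_2=\sinh^2s$, and write the larger root as $\sinh^2t$, where $t\ge s\ge0$. Then (2) gives
$$\sinh(t-s)\sinh(t+s)=\rho\sinh t\cosh t\le\rho\sinh(t+s)\cosh(t-s).$$
The last step uses $2\sinh(t+s)\cosh(t-s)=\sinh2t+\sinh2s$. Hence $t\le s+\operatorname{artanh}\rho$, and induction over the levels proves (3). ∎

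**Corollary 3.** We may assume $\eta\le1/2$. Put $L=1+\ln n$. We use the standard local-to-global step (cf. [AL]) in the following form.

> **(R)** Suppose $\sum_{i\in I}\operatorname{Var}\mathbb E[F|X_i]\le\kappa\operatorname{Var}F$ holds after every pinning of a subset of $I$. Then $\operatorname{Var}\mathbb E[F|X_I]\le\kappa L\operatorname{Var}F$.

To prove (R), reveal the coordinates of $I$ in uniformly random order. When $m$ remain, the next increment of the martingale of conditional expectations has mean square at most $(\kappa/m)\operatorname{Var}F$. Sum over $m$.

Work under any pinning, with disjoint sets $I,J$ of free coordinates. For $w=\sum_{j\in J}w_j(X_j)$, write $|w|^2=\sum_j\operatorname{Var}w_j$. By Cauchy–Schwarz,
$$\sum_{j\in J}\operatorname{Var}\mathbb E[F|X_j]=\max_{|w|\le1}\operatorname{Cov}(F,w)^2 .\tag{9}$$
The hypothesis bounds the norm of the off-diagonal covariance form by $\eta$. So $|\operatorname{Cov}(u,w)|\le\eta|u||w|$ for every $u=\sum_{i\in I}u_i(X_i)$. By (9), applied to $I$,
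$$\sum_{i\in I}\operatorname{Var}\mathbb E[w|X_i]\le\eta^2|w|^2\le2\eta^2\operatorname{Var}w .$$
This holds under every pinning. So (R) gives $\operatorname{Var}\mathbb E[w|X_I]\le2\eta^2L\operatorname{Var}w\le3\eta^2L|w|^2$.

For $F=F(X_I)$ we have $\operatorname{Cov}(F,w)=\operatorname{Cov}(F,\mathbb E[w|X_I])$. Hence (9) is at most $3\eta^2L\operatorname{Var}F$, again under every pinning. Applying (R) to $J$ gives $\varepsilon^{I\to J}\le\sqrt3\,\eta L$. If this is at least $1$, the corollary is trivial. Otherwise apply (3). ∎

## 6. Proof of Theorem 4

Put $M=\mathrm{Id}-A$ and $\delta_j(g)=\|g-E_jg\|$. We need two known inequalities, (10) and (11), and include their short proofs.

The first is the two-projection estimate used in [ZLC]:
$$\delta_j(E_kg)\le\delta_j(g)+a_{jk}\delta_k(g)\qquad(j\ne k).\tag{10}$$
Let $a=a_{jk}$, $Q=E_j-E_{\{j,k\}}$, $R=E_k-E_{\{j,k\}}$, $h=g-E_{\{j,k\}}g$ and $w=(\mathrm{Id}-Q)Rh$. Then $\|w\|=\delta_j(E_kg)$, and we may assume $w\neq0$. We have
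$$\langle w,Rh\rangle=\|w\|^2\ge(1-a^2)\|Rh\|^2.$$
So $\|Rw\|\ge\|w\|^2/\|Rh\|\ge\sqrt{1-a^2}\,\|w\|$, that is, $\|w-Rw\|\le a\|w\|$. Now (10) follows from
$$\|w\|^2=\langle w,h-Qh\rangle-\langle w-Rw,h-Rh\rangle\le\|w\|\big(\delta_j(g)+a\delta_k(g)\big).$$

The second is Kassabov's inequality [Ka]:
$$\operatorname{Var}g\le\Psi(\delta(g)),\qquad\text{where }\Psi(\delta)=\delta^\top M^{-1}\delta .\tag{11}$$
Since $M^{-1}=\sum_{k\ge0}A^k$ is nonnegative, $\Psi$ is monotone on nonnegative vectors. By (10), $\delta(E_kg)\le\delta(g)-\delta_k(g)Me_k$ entrywise. So $\Psi(\delta(E_kg))\le\Psi(\delta(g))-\delta_k(g)^2$. Also $\operatorname{Var}E_kg=\operatorname{Var}g-\delta_k(g)^2$. Thus $\Psi(\delta(g))-\operatorname{Var}g$ does not increase under an update. By connectivity it tends to $0$ under repeated sweeps, which proves (11).

**The upper bound.** Since $\delta_j(f_j)=0$, iterating (10) gives $\delta(f_n)\le Ud$. By (11) and (4),
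$$K\le K_0:=\|M^{-1/2}U\|^2 .$$
The number $K_0$ is the least $k$ with $UU^\top\preceq kM$. Because $M+UU^\top=(\mathrm{Id}-U)(\mathrm{Id}-U)^\top$, this condition is equivalent to
$$UU^\top\preceq\frac k{1+k}(\mathrm{Id}-U)(\mathrm{Id}-U)^\top.$$
Hence
$$\sigma^2\le\frac{K_0}{1+K_0}=\|(\mathrm{Id}-U)^{-1}U\|^2=\Big\|\sum_{k\ge1}U^k\Big\|^2 .$$
For $\lambda<t\le1$, the same identity for $A/t$ shows $\|\sum_{k\ge1}(U/t)^k\|<1$. Entrywise, $0\le\sum_{k\ge1}U^k\le t\sum_{k\ge1}(U/t)^k$. Letting $t\downarrow\lambda$ gives $\|\sum_{k\ge1}U^k\|\le\lambda$.

**Optimality.** For $X\sim N(0,M^{-1})$, the variables $z_i=(MX)_i$ satisfy (6) and have Gram matrix $M$. This is the classical description of a Gaussian sweep as a Gauss–Seidel iteration (cf. [Am]). For linear $f$ and signed increments $d$, we get $\langle z_j,f_n\rangle=(Ud)_j$. So $\|f_n\|^2=(Ud)^\top M^{-1}(Ud)$, and a linear function attains $K_0$.

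We now approximate this law by finite complexes. Let $b_m$ be the law of $m^{-1/2}$ times a sum of $m$ independent uniform signs, and put
$$\pi^{(m)}(x)\propto e^{x^\top Ax/2}\prod_ib_m(x_i).$$
Every exponential tilt of $b_m$ has variance at most $1$. Pin all coordinates except $i$ and $j$. The conditional law of $X_j$ given $X_i=s$ is such a tilt, and it is defined for all real $s$. For any function $F$,
$$\Big|\frac d{ds}\mathbb E_sF(X_j)\Big|=a_{ij}\,|\operatorname{Cov}_s(F(X_j),X_j)|\le a_{ij}\operatorname{Lip}F .$$
So each of the two conditional expectation operators multiplies Lipschitz constants by at most $a_{ij}$. Applying this to the nonconstant eigenfunctions of their composition gives $\varepsilon^{i\to j}\le a_{ij}$. Thus $\pi^{(m)}$ satisfies the hypothesis.

Since $b_m$ is $1$-subgaussian, $\mathbb E e^{t|X|^2/2}\le(1-t)^{-n/2}$ under $b_m^{\otimes n}$ for $0\le t<1$. Take $t\in(\lambda,1)$. By the central limit theorem and uniform integrability, all moments of $\pi^{(m)}$ converge to those of $N(0,M^{-1})$. Moreover,
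$$E_iX_i=\sqrt m\tanh\big((AX)_i/\sqrt m\big)=(AX)_i+O(|X|^3/m).$$
So each $E_i$ acts on a fixed linear function as in the Gaussian case, up to an $L^2$ error $o(1)$. The same is true of $P^*$, because the $E_i$ are contractions. Hence $\liminf_mK(\pi^{(m)})\ge K_0$. ∎

## 7. Proof of Corollary 5

Put $N_k=(p^k-1)/(p-1)$. We use the following standard facts ([LSV]; see also [AP, §§2, 5]).

1. The colours form a cycle of length $n$, and $\pi$ is uniform. Its support is connected under single-coordinate changes, and each codimension-one face lies in $p+1$ facets.
2. The link of a face missing two non-adjacent colours is a complete bipartite graph.
3. The link of a face missing $\ell+1<n$ consecutive colours is the flag complex of $\mathbb F_p^{\ell+2}$. The two end colours are its points and hyperplanes.
4. The graph between two consecutive colours is $N_n$-regular, with uniform weights. By the Ramanujan property, its nontrivial singular values are at most $np^{(n-1)/2}$.

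In $\mathbb F_p^{\ell+2}$, a point lies on $N_{\ell+1}$ hyperplanes, and two distinct points lie on $N_\ell$ common ones. So the normalized second singular value of the point–hyperplane graph is
$$\frac{\sqrt{N_{\ell+1}-N_\ell}}{N_{\ell+1}}=\frac{p^{\ell/2}}{N_{\ell+1}}\le p^{-\ell/2}.$$

For $\ell=1$ this equals $\sqrt p/(p+1)$. So Theorem 4 applies with $A$ equal to $\sqrt p/(p+1)$ times the adjacency matrix of the cycle. It gives $\sigma\le2\sqrt p/(p+1)$.

In Theorem 1 we may take $\bar c_\ell\le p^{-\ell/2}$ for $\ell\le n-2$. By fact 4 we may take $\bar c_{n-1}\le np^{-(n-1)/2}\le3/p$; the true correlation is below $1$ by connectivity. Part (c) gives $\sigma\le1/(\sqrt p-1)+3/p$.

For the lower bound, let $f$ be the indicator that $X_n$ is a given vertex. Then $t=\mathbb Ef\le1/N_n\le1/(p^2+p+1)$. We have $P^*f=E_nf$ and $\|E_nf\|^2=t/(p+1)$. Hence
$$\sigma^2\ge\frac{1/(p+1)-t}{1-t}\ge\frac p{(p+1)^2}.\qquad∎$$

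## 8. Proof of Theorem 6

We show that for $f>0$ and $F=Pf$,
$$\sum_j\mathbb E\operatorname{Ent}_jF\le B\,(\operatorname{Ent}f-\operatorname{Ent}F).\tag{12}$$
Together with approximate tensorization, this gives $\operatorname{Ent}Pf\le\frac{CB}{1+CB}\operatorname{Ent}f$, and continuity extends it to $f\ge0$. Reversing the order preserves $\Lambda$, so the same holds for $P^*$. That is the claim about $D(\mu P\|\pi)$. Taking $f=1+tg$ and $t\to0$ in (12) gives its analogue for variance, and hence $K\le CB$.

**Changing one input spin.** Fix $x$, and let $x^j$ be $x$ with spin $j$ flipped. The law $P(x,\cdot)$ samples $y_1,\dots,y_n$ in turn. Replacing $x$ by $x^j$ tilts the conditional law of $y_i$ by $e^{b_{ij}y_i}$, where $b_{ij}=-2x_j\Gamma^+_{ij}$. The matrix $b$ has norm $2\Lambda$.

Let $\nu(y)=P(x,y)f(y)/F(x)$. Let $m_i$ and $m_i'$ be the means of $y_i$ given $y_{<i}$ under $P(x,\cdot)$ and $\nu$ respectively. Put $\Phi(m,s)=\log(\cosh s+m\sinh s)$ and
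$$Z_j=\prod_ie^{b_{ij}y_i-\Phi(m_i',b_{ij})},\qquad Y_j=\sum_i\big[\Phi(m_i',b_{ij})-\Phi(m_i,b_{ij})\big].$$
Then $F(x^j)/F(x)=\mathbb E_\nu[Z_je^{Y_j}]$.

Since $\partial_s^2\Phi\le1$, we have $\Phi(m,2s)-2\Phi(m,s)\le s^2$. Integrating out $y_n,\dots,y_1$ in turn gives $\mathbb E_\nu Z_j=1$ and $\mathbb E_\nu Z_j^2\le\exp(\sum_ib_{ij}^2)\le e^{4\Lambda^2}$. By Jensen's inequality for the probability measure $Z_j\nu$, followed by Cauchy–Schwarz,
$$\log\frac{F(x)}{F(x^j)}\le-\mathbb E_\nu[Z_jY_j]\le e^{2\Lambda^2}(\mathbb E_\nu Y_j^2)^{1/2}.$$

**Summing over $j$.** The derivative $\partial_m\Phi(m,s)$ lies between $(1-e^{-2s})/2$ and $(e^{2s}-1)/2$. So it is within $s^2e^{2|s|}$ of $s$. Therefore
$$Y_j=\sum_i(m_i'-m_i)(b_{ij}+r_{ij}),\qquad|r_{ij}|\le e^{4\Lambda}b_{ij}^2 .$$
The matrix $(b_{ij}^2)$ has row and column sums at most $4\Lambda^2$, hence norm at most $4\Lambda^2$. So $|Y|\le(2\Lambda+4\Lambda^2e^{4\Lambda})|m'-m|$ pointwise. By Pinsker's inequality and the chain rule, $\mathbb E_\nu|m'-m|^2\le2D(\nu\|P(x,\cdot))$. Thus
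$$\sum_j\Big(\log\frac{F(x)}{F(x^j)}\Big)_+^2\le2B\,D(\nu\|P(x,\cdot)).\tag{13}$$

We finish with the standard one-sided entropy bound (cf. [BLM, Ch. 6]). With $c=\min(F(x),F(x^j))$,
$$\operatorname{Ent}_jF\le E_j\big[F\log(F/c)-F+c\big]\le\tfrac12E_j\big[F\log^2(F/c)\big].$$
Multiply (13) by $F(x)/2$ and average over $x\sim\pi$. Since $\mathbb E[F(x)D(\nu\|P(x,\cdot))]=\operatorname{Ent}f-\operatorname{Ent}F$, this proves (12).

**The Sherrington–Kirkpatrick model.** For fixed disjoint sets $I,J$ of size at most $s$, the standard Gaussian matrix bound gives
$$\Pr\big[\|\Gamma_{I,J}\|>\beta n^{-1/2}(2\sqrt s+t)\big]\le e^{-t^2/2}.$$
There are at most $(en/s)^{2s}$ such pairs. Take $t^2=8s\log(en/s)$ and sum over $s\le n$. With probability at least $1-1/n$, for every $s$ and every such pair,
$$\|\Gamma_{I,J}\|\le5\beta\sqrt{(s/n)\log(en/s)}.$$
For any order, repeated bisection writes $\Gamma^+$ as a sum over levels $\ell\ge1$. Level $\ell$ consists of blocks $\Gamma_{I,J}$ in disjoint rows and columns, with $|I|,|J|\le2^{1-\ell}n$. Hence $\Lambda=O\big(\beta\sum_\ell\sqrt{\ell2^{-\ell}}\big)=O(\beta)$. ∎

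**Consequences at zero field.** Entropy tensorizes with $C=1/\delta$ whenever $\lambda_{\max}(\Gamma)-\lambda_{\min}(\Gamma)\le1-\delta$ [AJKPV, Le]. Here this spectral width is $4\beta+o(1)$, and $\log(1/\min\pi)=O(n)$. So for fixed $\beta<1/4$, with high probability every order mixes in $O(\log n)$ sweeps.

Recent preprints give a Glauber gap $\Omega(1/n)$ for $\beta<1/2$ [Wa] and for $\beta<1$ [OAI]. Theorem 6 turns each of these into a constant gap for every sweep. The comparison theorems of §1 lose a power of $n$ in this model.

## References

* [AAV] A. Anshu, I. Arad, T. Vidick, *A simple proof of the detectability lemma and spectral gap amplification*, arXiv:1602.01210.
* [AJKPV] N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong, *Entropic independence: optimal mixing of down-up random walks*, STOC 2022.
* [AL] V. L. Alev, L. C. Lau, *Improved analysis of higher order random walks and applications*, STOC 2020.
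* [Am] Y. Amit, *On rates of convergence of stochastic relaxation for Gaussian and non-Gaussian distributions*, J. Multivariate Anal. 38 (1991).
* [AP] V. L. Alev, O. Parzanchevski, *Sequential sweeps and high dimensional expansion*, arXiv, December 2023.
* [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford, 2013.
* [BR] A. Blanca, M. T. Rafid, *Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy*, arXiv:2609.05750.
* [CL] X. Chen, K. Liu, *Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis*, arXiv:2609.19514.
* [Co] T. Constantinescu, *Schur Parameters, Factorization and Dilation Problems*, Birkhäuser, 1996.
* [GM] J. Gaitonde, E. Mossel, *Comparison theorems for the mixing times of systematic and random scan dynamics*, arXiv:2410.11136.
* [Ka] M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011).
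* [Le] H. Lee, *Parallelising Glauber dynamics*, RANDOM 2024.
* [LL] J. Leake, A. Li, *Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the O(N) model*, arXiv:2611.05228.
* [LO] J. Leake, S. Oveis Gharan, *Trickle-down theorems via C-Lorentzian polynomials II*, preprint, 2025.
* [LSV] A. Lubotzky, B. Samuels, U. Vishne, *Ramanujan complexes of type $\tilde A_d$*, Israel J. Math. 149 (2005).
* [OAI] OpenAI, *A spectral gap throughout the high-temperature Sherrington–Kirkpatrick phase*, preprint, 2026, github.com/openai/math.
* [RR] G. Roberts, J. Rosenthal, *Surprising convergence properties of some simple Gibbs samplers under various scans*, Int. J. Statist. Probab. (2015).
* [SSW] K. Smith, D. Solmon, S. Wagner, *Practical and mathematical aspects of the problem of reconstructing objects from radiographs*, Bull. AMS 83 (1977).
* [Wa] S. Wang, *Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at β < 1/2*, arXiv:2608.22159.
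* [ZLC] H. Zhu, Y. Li, T. Chen, *Efficient verification of ground states of frustration-free Hamiltonians*, arXiv:2206.15292.
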